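\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Property}{Property}
\newtheorem{Lemma}{Lemma}
\newtheorem{Conjecture}{Conjecture}

\begin{document}

\begin{frontmatter}

\title{The Strong Coupling Series of the Cusp Anomalous Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cusp anomalous dimension of planar $\mathcal N=4$ Yang--Mills theory is governed by the Beisert--Eden--Staudacher equation. Its strong coupling series has been computed to high order, but the signs and the growth of its coefficients have rested on numerical and formal arguments.

In this article, we prove that the series is asymptotic to all orders, and we write each coefficient as a sum over rooted hypermaps with weights made of Hurwitz zeta values. It follows that every coefficient after the first is negative, as Basso, Korchemsky and Kota\'nski observed in $2007$. We also determine the exact growth of the coefficients. These results hold for every tilt angle in $(0,\pi/2)$.

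They come from one formula for truncated Wiener--Hopf equations with a Fisher--Hartwig singularity. The same formula links the double-scaled principal chiral model to the Br\'ezin--Gross--Witten series. This proves the positivity and full span properties which Sobko had checked up to the order $35$.
\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}

\subsection{The cusp anomalous dimension}

One of the best known tests of the AdS/CFT correspondence concerns a function of one variable, the cusp anomalous dimension $\Gamma_{\rm cusp}(g)$. Beisert, Eden and Staudacher \cite{BES} proposed a linear equation for it, which we take as its definition. We use the matrix form of \cite{BBKS}, with the tilt angle $\pi a$ introduced in \cite{BDP}.

For $0<a<\frac12$, $g>0$ and $j,k\ge1$, set
$$K_{jk}=4k\cos(\pi a)\,\kappa_{jk}\int_0^\infty\frac{J_j(2gt)J_k(2gt)}{e^t-1}\,\frac{dt}{t}\ ,$$
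where the $J_k$ are the Bessel functions, $\kappa_{jk}=\cos\pi a$ if $j-k$ is even, and $\kappa_{jk}=(-1)^k\sin\pi a$ otherwise. The equation is
\begin{equation}\label{BES}
x_j+\sum_{k\ge1}K_{jk}x_k=\delta_{j,1}\ ,\qquad\sum_{k\ge1}k|x_k|^2<\infty\ .
\end{equation}
We put $\mathcal C_a(g)=4g^2x_1$, so that $\Gamma_{\rm cusp}=\mathcal C_{1/4}$.

With $\beta$ the Dirichlet beta function, string theory predicts (see \cite{RT} and its references)
$$\Gamma_{\rm cusp}(g)=2g-\frac{3\log2}{2\pi}-\frac{\beta(2)}{8\pi^2g}+\cdots\qquad(g\to+\infty)\ .$$
The study of \eqref{BES} in this limit went through the following stages:
\begin{enumerate}
\item In $2006$, Benna, Benvenuti, Klebanov and Scardicchio recovered the first terms numerically (see \cite{BBKS}).
\item In $2007$, Basso, Korchemsky and Kota\'nski found an algorithm producing the whole series (see \cite{BKK}, and also \cite{KSV}).
\item In $2009$, Basso and Korchemsky related its divergence to the mass gap of the $O(6)$ sigma model (see \cite{BK}). Long numerical computations later supported this picture (see \cite{Aniceto}, \cite{DH}).
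\item Recently, Bajnok, Boldis, Korchemsky and le Plat studied $\mathcal C_a$ as a quotient of two Bessel determinants, and gave recursions for its complete transseries (see \cite{BBK}, \cite{Boldis}, \cite{BBP}).
\end{enumerate}

These works use formal or numerical arguments. As far as we know, none of them proves the two observations of \cite{BKK} which we record here:

\begin{Conjecture}\label{conj1}
There is an asymptotic expansion
$$\Gamma_{\rm cusp}(g)\sim2g\Big(1-\sum_{d\ge1}\gamma_d\,g^{-d}\Big)$$
with the following properties.
\begin{enumerate}
\item All the $\gamma_d$ are positive. The same holds, for $d\ge2$, when the series is written in the variable $g-\frac{3\log2}{4\pi}$.
\item The numbers $\gamma_d$ grow like $\Gamma(d-\frac12)/(2\pi)^d$.
\end{enumerate}
\end{Conjecture}

\subsection{The double-scaled principal chiral model}

A similar phenomenon appears in a model of Kazakov, Sobko and Zarembo \cite{KSZ}. Let $\psi=\Gamma'/\Gamma$ and
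$$\mathcal K(t)=\frac1{\pi^2}\Big(2\psi(1)-\psi\big(1+\tfrac{it}\pi\big)-\psi\big(1-\tfrac{it}\pi\big)\Big)\ .$$
One looks for a continuous function $\epsilon$ on $[-b,b]$ such that
\begin{equation}\label{PCM}
\epsilon(t)+\int_{-b}^b\mathcal K(t-t')\epsilon(t')\,dt'=\text{constant}-\frac{t^2}2\ ,\qquad\epsilon(\pm b)=0\ .
\end{equation}
Up to normalization, the vacuum energy is $\mathcal E(b)=\int_{-b}^b\epsilon$.

Put $\bar b=b-\log2$. Sobko \cite{Sobko} showed that the formal expansion of $\mathcal E(b)$ is proportional to $\bar b^2(1+\sum_{d\ge1}e_d\bar b^{-d})$, where $e_d$ is a rational polynomial of weight $d$ in $\zeta(3),\zeta(5),\dots$ From the first $35$ orders, he made the following observation, and asked for a combinatorial or volume interpretation of it:

\begin{Conjecture}\label{conj2}
Every monomial of weight $d$ in the odd zeta values occurs in $e_d$, with a positive coefficient.
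\end{Conjecture}

\subsection{On truncated Wiener--Hopf equations}

Both problems are convolution equations on a long interval. We write $\hat w(z)=\int e^{-zx}w(x)\,dx$ for $z\in i\R$, and $f(\partial)$ for the operator which multiplies $\hat w$ by $f$. All powers are principal.

\begin{Definition}\label{def}
A symbol $S(z)=z^\mu(-z)^\nu A(z)B(-z)$ is admissible when:
\begin{enumerate}
\item $\mu,\nu\in(-1,1)\setminus\{0\}$ and $\mu+\nu\ge0$;
\item for some $\delta,s>0$, the functions $A$ and $B$ are holomorphic on $\re z\ge-\delta$ and satisfy there $|A(z)|\asymp(1+|z|)^{s-\mu}$ and $|B(z)|\asymp(1+|z|)^{s-\nu}$, with $A(0)=B(0)=1$;
\item $\re S\ge c|S|$ on $i\R\setminus\{0\}$, for some $c>0$.
\end{enumerate}
We then set $T(L)=\int w$, where $w\in H^s(\R)$ is supported in $[0,L]$ and satisfies $S(\partial)w=1$ on $(0,L)$. We define numbers $p_k$ by
\begin{equation}\label{Theta}
\Theta(z)=\frac{A(z)}{B(-z)}=\exp\Big(\sum_{k\ge1}p_k\frac{z^k}k\Big)\ .
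\end{equation}
\end{Definition}

Two ideas guide our study of $T$. First, the expansion of $T$ is given by a formal problem which matches the middle of the interval with its two ends. This matching is a familiar tool in physics (see \cite{KSV}, \cite{Volin}), and we will justify it.

Next, the solution of the formal problem is polynomial in $\mu$ and $\nu$. It can thus be computed at integer values, far from the admissible range, where it reduces to orthogonal polynomials.

\subsection{Hypermaps}

For a permutation $\sigma\in\mathfrak S_d$, let $c(\sigma)$ be its number of cycles, and let $p_\sigma$ be the product of the $p_k$ over the lengths $k$ of these cycles. Let $p_\sigma^+$ be the same product, with the length of the cycle containing $1$ increased by one. We give $p_k$ the weight $k$ and consider the formal series
$$Z(u,v)=\sum_{d\ge0}\frac1{d!}\sum_{\sigma,\tau\in\mathfrak S_d}u^{c(\sigma)}v^{c(\tau)}p_{\sigma\tau}\ .$$

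Let $\mathcal M_d$ be the set of pairs $(\sigma,\tau)$ generating a transitive subgroup of $\mathfrak S_d$. Up to conjugation by the $(d-1)!$ permutations fixing $1$, these pairs are the rooted hypermaps with $d$ darts. The classical facts that we need are collected in Appendix \ref{app}.

\subsection{Results obtained in this article}

For a series $\Phi$ in $p_1,p_2,\dots$, we denote by $\Phi[h]$ the result of the substitution $p_k\mapsto p_kh^k$. The sign $\sim$ denotes an asymptotic expansion to all orders.

\begin{Theorem}\label{thmT}
\textit{(Expansion on a long interval)}\\
For every admissible symbol, we have as $L\to+\infty$:
$$T(L)\sim\frac{\Gamma(\mu+1)\Gamma(\nu+1)}{\Gamma(\mu+\nu+1)\Gamma(\mu+\nu+2)}\;L^{\mu+\nu+1}\;\frac{Z(\mu+1,-\nu-1)}{Z(\mu,-\nu)}\Big[\frac1L\Big]\ .$$
In the right-hand side, one may replace $L$ by $L-p_1$ and $p_1$ by $0$.
\end{Theorem}

For equation \eqref{BES}, we will find $p_1=2\psi(1)-\psi(\frac12-a)-\psi(\frac12+a)$ and, for $k\ge2$,
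\begin{equation}\label{pk}
p_k=\zeta\big(k,\tfrac12-a\big)-(-1)^k\zeta\big(k,\tfrac12+a\big)-\big(1-(-1)^k\big)\zeta(k)\ .
\end{equation}
These numbers are positive, because $\psi$ is increasing and the Hurwitz function $\zeta(k,\cdot)$ is decreasing. For $a=\frac14$, we have $p_1=6\log2$, while $p_k=4^k\beta(k)$ for even $k$ and $p_k=(4^k-2^k-2)\zeta(k)$ for odd $k\ge3$.

\begin{Theorem}\label{thmC}
\textit{(Signs of the coefficients)}\\
Let $0<a<\frac12$ and $L=8\pi g$. As $g\to+\infty$, we have
$$\mathcal C_a(g)\sim\frac{aL}{\pi\sin2\pi a}\Big(1-\sum_{d\ge1}\frac{C_d}{L^d}\Big)\ ,$$
where $C_1=p_1$ and, for $d\ge1$,
\begin{equation}\label{Cd}
C_{d+1}=\frac1{(d-1)!}\sum_{(\sigma,\tau)\in\mathcal M_d}a^{c(\sigma)+c(\tau)-1}\,p^+_{\sigma\tau}\ .
\end{equation}
Every monomial of weight $d$ in the $p_k$ occurs in $C_d$ with a positive coefficient. The expansion in $L-p_1$ is obtained by putting $p_1=0$ in the $C_d$.
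\end{Theorem}

\begin{Theorem}\label{thmG}
\textit{(Growth of the coefficients)}\\
For $0<a<\frac12$, we have as $d\to+\infty$:
$$C_d=\frac{\Gamma(d+2a-1)}{\Gamma(a)\Gamma(1+a)}\,\big(\tfrac12-a\big)^{-d}\,\big(1+O(1/d)\big)\ .$$
\end{Theorem}

These two theorems prove Conjecture \ref{conj1}, with
$$\gamma_d=\frac4{\Gamma(\frac14)^2}\,\frac{\Gamma(d-\frac12)}{(2\pi)^d}\,\big(1+O(1/d)\big)\ .$$

Finally, let $\mathcal G_0(q_1,q_3,\dots)$ be the Br\'ezin--Gross--Witten series (see \S\ref{appBGW}).

\begin{Theorem}\label{thmP}
\textit{(Positivity for the principal chiral model)}\\
As $b\to+\infty$, we have
$$\mathcal E(b)\sim\frac{\pi^2\bar b^2}4\Big(1+2\sum_{k\text{ odd}}k\,q_{k+2}\,\frac{\partial\log\mathcal G_0}{\partial q_k}\Big)\ ,$$
where the series is evaluated at $q_1=0$ and $q_k=(1-2^{1-k})\zeta(k)\bar b^{-k}$ for $k\ge3$. Moreover, Conjecture \ref{conj2} holds.
\end{Theorem}

\section{The function $T$ and its two applications}

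\subsection{A lemma on coercivity}

We fix an admissible symbol and rescale the interval to $[0,1]$. Let $h=1/L$ and
$$W=\partial^\mu(-\partial)^\nu\ ,\qquad W_h=W\,A(h\partial)B(-h\partial)\ .$$
Let $\mathcal H$ be the space of functions of $H^s(\R)$ supported in $[0,1]$. By dilation and mollification, $C_c^\infty(0,1)$ is dense in it.

\begin{Lemma}\label{coer}
The form $\langle W_hw,\varphi\rangle$ is bounded on $H^s(\R)$ and coercive on $\mathcal H$. For $h\le1$, its norm and the inverse of its coercivity constant are $O(h^{-m})$, where $m=|2s-\mu-\nu|$.
\end{Lemma}

\begin{proof}
The modulus and the real part of the symbol of $W_h$ are both comparable to $|z|^{\mu+\nu}(1+h|z|)^{2s-\mu-\nu}$, uniformly in $h$. For $h\le1$, this is at most $Ch^{-m}(1+|z|)^{2s}$, and it is at least $ch^m(1+|z|)^{2s}$ when $|z|\ge1$. For $h>1$, the same bounds hold with constants depending on $h$.

If $w\in\mathcal H$, then $|\hat w|\le\|w\|_{L^2}$. So the frequencies $|z|\le1$ carry at most the fraction $1/\pi$ of $\|w\|_{L^2}^2$, and coercivity follows.
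\end{proof}

By the Lax--Milgram theorem, there is a unique $U_h\in\mathcal H$ with $W_hU_h=1$ on $(0,1)$. Thus $T$ is well defined, and
\begin{equation}\label{TU}
T(L)=L^{\mu+\nu+1}\int U_h\ .
\end{equation}

\subsection{Application: the cusp anomalous dimension}

\begin{Property}\label{propBES}
The data $\mu=a$, $\nu=-a$ and
$$A(z)=\frac{\Gamma(1+z)\Gamma(\frac12+a)}{\Gamma(\frac12+a+z)}\ ,\qquad B(z)=\frac{\Gamma(1+z)\Gamma(\frac12-a)}{\Gamma(\frac12-a+z)}$$
define an admissible symbol $S$, whose numbers $p_k$ are those of \eqref{pk}. Equation \eqref{BES} has a unique solution, and
$$\mathcal C_a(g)=\frac{T(8\pi g)}{2\pi^2\cos\pi a}\ .$$
\end{Property}

\begin{proof}
For real $t$, put
$$\Sigma(t)=|t|\Big(1+\frac{2\cos(\pi a)\,e^{i\pi a\operatorname{sgn}t}}{e^{|t|/2g}-1}\Big)\ .$$
Then $\re\Sigma\ge\cos(\pi a)|\Sigma|$. With $z=it/(4\pi g)$, the reflection formula gives
\begin{equation}\label{Sigma}
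\Sigma(t)=4g\,z^a(-z)^{-a}\,\frac{\pi z\cos\pi(z+a)}{\sin\pi z}=4g\cos(\pi a)\,S(z)\ .
\end{equation}
By Stirling's formula, $S$ is admissible with $s=\frac12$. The values of the $p_k$ follow from
\begin{equation}\label{logG}
\log\frac{\Gamma(c+z)}{\Gamma(c)}=\psi(c)z+\sum_{k\ge2}\zeta(k,c)\frac{(-z)^k}k\ .
\end{equation}

Let $f_k(y)=\pm\frac1\pi\sin(k\arccos y)$ on $[-1,1]$, extended by zero. We choose the signs so that $\hat f_k(it)=kJ_k(t)/t$ for odd $k$ and $\hat f_k(it)=-ikJ_k(t)/t$ for even $k$.

Classically, the multiplier $|t|$ sends $\sin(k\arccos y)$ to a function equal on $(-1,1)$ to $k$ times the Chebyshev polynomial of the second kind of degree $k-1$. Hence the $f_k$ form an orthogonal basis of the space of functions of $H^{1/2}(\R)$ supported in $[-1,1]$, for the squared norm $\int|t||\hat w(it)|^2dt$. The squared norm of $f_k$ is $k$.

Separating the even and odd parts of $\Sigma$, we obtain
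$$\int_\R\Sigma(t)\,\hat f_k(it)\,\overline{\hat f_j(it)}\,dt=j\,(\delta_{j,k}+K_{jk})\ ,\qquad\int f_j=\tfrac12\delta_{j,1}\ .$$
So \eqref{BES} says exactly that the multiplier $\Sigma$ sends $w=\sum x_kf_k$ to $1/\pi$ on $(-1,1)$. Moreover, $x_1=2\int w$. We use \eqref{Sigma} and dilate the interval by the factor $4\pi g$. This gives
$$x_1=\frac2\pi\cdot\frac{T(8\pi g)}{4g\cos(\pi a)\cdot4\pi g}\ ,$$
which is the claimed formula.
\end{proof}

\subsection{Application: the principal chiral model}

\begin{Property}\label{propPCM}
The data $\mu=\nu=\frac12$ and $A(z)=B(z)=\sqrt\pi\,\Gamma(1+\frac z2)/\Gamma(\frac{1+z}2)$ define an admissible symbol $S$. We have $p_1=2\log2$, $p_k=2(1-2^{1-k})\zeta(k)$ for odd $k\ge3$, and $p_k=0$ for even $k$. Equation \eqref{PCM} has a unique solution, and $\mathcal E(b)=\frac\pi2T(2b)$.
\end{Property}

\begin{proof}
For real $\omega$, the reflection formula gives $S(i\omega)=\frac\pi2\,\omega^2\coth\frac{\pi|\omega|}2$. So $S$ is admissible with $s=1$, and \eqref{logG} gives the $p_k$. Gauss's integral for $\psi$ shows that
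$$\mathcal K(t)=\frac2\pi\int_0^\infty\frac{\cos\omega t-1}{e^{\pi\omega}-1}\,d\omega\ .$$

A solution of \eqref{PCM} is smooth on $[-b,b]$, so its extension by zero lies in $H^1(\R)$. Differentiating twice, we get $\frac2\pi S(\partial)\epsilon=1$ on $(-b,b)$.

Conversely, the solution in $H^1(\R)$ of this last equation is continuous, vanishes at $\pm b$, and is even by uniqueness. Then $\epsilon+\mathcal K*\epsilon+t^2/2$ is even and affine on $(-b,b)$, hence constant.
\end{proof}

\section{Reduction to a formal problem}

We will use the Paley--Wiener theorem in the following form. Let $f$ be holomorphic on $\re z>0$ and continuous up to $i\R\setminus\{0\}$. Suppose that $f$ has polynomial growth at infinity and is $O(|z|^{\varepsilon-1})$ at $0$, for some $\varepsilon>0$. Then $f$ is the transform of a distribution supported in $[0,+\infty)$. The same holds for the half-plane $\re z<0$ and the half-line $(-\infty,0]$.

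\subsection{The homogeneous symbol}

Let $\rho=x^\mu(1-x)^\nu$. Let $\mathcal R$ be the space of rational functions vanishing at infinity, with poles only at $0$ and $1$. As $\mu$ and $\nu$ are not integers, the elements of $\C\rho+\rho\mathcal R$ define distributions supported in $[0,1]$, by analytic continuation in the exponents. This identification commutes with $\partial$, and $\partial$ sends $\C\rho+\rho\mathcal R$ into $\rho\mathcal R$.

\begin{Lemma}\label{homog}
On $(0,1)$, we have $W\rho=\Gamma(\mu+\nu+1)$, and $Ww=0$ for all $w\in\rho\mathcal R$.
\end{Lemma}

\begin{proof}
In the integral defining $\hat\rho(z)$, we replace $[0,1]$ by the two vertical half-lines $x=t/z$ and $x=1+t/z$, where $t>0$. We get
$$z^\mu(-z)^\nu\hat\rho(z)=\frac{g_0(z)-e^{-z}g_1(z)}z\ ,$$
with
$$g_0(z)=\int_0^\infty e^{-t}t^\mu(t-z)^\nu dt\ ,\qquad g_1(z)=\int_0^\infty e^{-t}(t+z)^\mu t^\nu dt\ .$$

These functions are holomorphic, of polynomial growth, on the left and on the right half-plane respectively. At $0$, both are $\gamma+O(|z|^\varepsilon)$, where $\gamma=\Gamma(\mu+\nu+1)$ and $\varepsilon=\max(\mu,\nu)>0$. So $(g_0-\gamma)/z$ and $e^{-z}(g_1-\gamma)/z$ are transforms of distributions vanishing on $(0,1)$. What remains is $\gamma(1-e^{-z})/z$, and the first assertion follows.

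Now $W\partial=\partial W$ and, by homogeneity, $Wx\partial=(x\partial+\mu+\nu)W$. Hence, on $(0,1)$, the operator $W$ annihilates
$$\partial\rho=\frac{\mu\rho}x-\frac{\nu\rho}{1-x}\qquad\text{and}\qquad(x\partial-\mu-\nu)\rho=-\frac{\nu\rho}{1-x}\ .$$
It therefore annihilates $\rho/x$, $\rho/(1-x)$ and all their derivatives. These span $\rho\mathcal R$, since $\partial$ raises the order of each pole by exactly one.
\end{proof}

\subsection{A lemma on one end of the interval}

Let $A_N$ and $B_N$ be the Taylor polynomials of $A$ and $B$ of degree $N-1$.

\begin{Lemma}\label{edge}
Let $F=x_+^\mu f$ with $f\in C_c^\infty(\R)$. On $(0,+\infty)$, the function $WF$ and all its derivatives are bounded, and we have uniformly as $h\to0$:
$$B(-h\partial)WF=B_N(-h\partial)WF+O(h^N)\ .$$
The symmetric statement holds on $(-\infty,1)$ for $(1-x)_+^\nu f$ and $A(h\partial)$.
\end{Lemma}

\begin{proof}
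The function $\hat F$ is bounded on $i\R$, and as $z\to\pm i\infty$,
$$\hat F(z)\sim\sum_{j\ge0}\frac{f^{(j)}(0)}{j!}\,\Gamma(\mu+j+1)\,z^{-\mu-1-j}\ .$$
For every $M$, there are thus constants $c_j$ such that, on $i\R$,
$$z^\mu(-z)^\nu\hat F(z)=\sum_{j<M}c_j(1-z)^{\nu-1-j}+\Phi(z)\ ,\qquad|\Phi(z)|\le C(1+|z|)^{-M}\ .$$

The sum contributes nothing on $(0,+\infty)$, even after multiplication by $B(-hz)$ or by a polynomial. For the term $\Phi$, we use the bound
$$|(B-B_N)(-hz)|\le Ch^N(1+|z|)^{N+|s-\nu|}\ .$$
Taking $M$ large, we conclude by Fourier inversion.
\end{proof}

\subsection{The formal problem}

In this paragraph, $\mu$, $\nu$ and the $p_k$ may be indeterminates, and $\Theta$ is the formal series \eqref{Theta}.

\begin{Lemma}\label{formal}
There is a unique series $R=\sum_{j\ge0}r_jx^{-j}$ in $1+hx^{-1}\C[x^{-1}][[h]]$ such that no coefficient of $\rho^{-1}\Theta(h\partial)(\rho R)$ has a pole at $x=0$. The coefficients of the $r_j$ are polynomials in $\mu$, $\nu$ and the $p_k$.
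\end{Lemma}

\begin{proof}
Write $\Theta=\sum\Theta_kz^k$ and $R=\sum R_nh^n$. The condition says that $-R_n$ is the polar part at $0$ of
$$\sum_{k=1}^n\Theta_k\Big(\partial+\frac\mu x-\frac\nu{1-x}\Big)^kR_{n-k}\ .$$
Both assertions follow by induction on $n$.
\end{proof}

Let $(u)_j=u(u+1)\cdots(u+j-1)$. Euler's beta integral gives, for the distribution $\rho R$:
\begin{equation}\label{calT}
\int\rho R=\frac{\Gamma(\mu+1)\Gamma(\nu+1)}{\Gamma(\mu+\nu+2)}\;\mathcal T\ ,\qquad\text{where }\ \mathcal T=\sum_{j\ge0}r_j\,\frac{(-\mu-\nu-1)_j}{(-\mu)_j}\ .
\end{equation}

\subsection{Existence of the expansion}

\begin{Property}\label{asym}
For every admissible symbol, we have $\Gamma(\mu+\nu+1)\int U_h\sim\int\rho R$ as $h\to0$.
\end{Property}

\begin{proof}
\underline{Step 1:} splitting the formal solution.

Let $\chi$ be smooth, equal to $1$ for $x\le\frac13$ and to $0$ for $x\ge\frac23$. We define two formal series in $h$:
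$$F=\chi\,\Theta(h\partial)(\rho R)\ ,\qquad G=\rho R-\Theta(h\partial)^{-1}F\ .$$
By Lemma \ref{formal}, each coefficient of $F$ has the form $x_+^\mu f$ with $f\in C_c^\infty(\R)$, and is supported in $[0,\frac23]$. The series $G$ vanishes for $x<\frac13$ and equals $\rho R$ for $x>\frac23$. So its coefficients have the form $(1-x)_+^\nu f$ and are supported in $[\frac13,1]$. Finally,
\begin{equation}\label{FG}
B(-h\partial)F+A(h\partial)G=A(h\partial)(\rho R)\ \in\ \rho+h\rho\mathcal R[[h]]\ .
\end{equation}

\underline{Step 2:} an approximate solution.

Let $F^N$ and $G^N$ be the truncations of $F$ and $G$ modulo $h^N$. Using now true Fourier multipliers, we set
$$U=A(h\partial)^{-1}F^N+B(-h\partial)^{-1}G^N\ .$$
For fixed $h$, the transform of each term is $O(|z|^{-1-s})$, so both terms lie in $H^s(\R)$. By Lemma \ref{edge}, then by \eqref{FG} and Lemma \ref{homog}, we have uniformly on $(0,1)$:
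\begin{align*}
W_hU&=B(-h\partial)WF^N+A(h\partial)WG^N\\
&=W\big(B_N(-h\partial)F^N+A_N(h\partial)G^N\big)+O(h^N)\\
&=\Gamma(\mu+\nu+1)+O(h^N)\ .
\end{align*}
Moreover, $\int U=\int(F^N+G^N)$. This is the truncation of $\int\rho R$ modulo $h^N$, because the derivative of a compactly supported distribution has integral zero.

\medskip
\underline{Step 3:} removing the tails.

The function $V=A(h\partial)^{-1}F^N$ is supported in $[0,+\infty)$. Put $\theta(x)=e^{\delta(x-2/3)/h}$. Since $1/A$ is holomorphic and of polynomial growth on $\re z\ge-\delta$, we have
$$\theta V=A(h\partial-\delta)^{-1}(\theta F^N)\ .$$
Now $\theta\le1$ on the support of $F^N$, so the $H^s$ norm of $\theta V$ is bounded by a power of $1/h$.

We multiply $V$ by a smooth function equal to $1$ for $x\le\frac34$ and to $0$ for $x\ge1$. This changes $V$ by an exponentially small amount, in $H^s$ and in $L^1$. We treat the second term of $U$ symmetrically, and obtain $\tilde U\in\mathcal H$.

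By Lemma \ref{coer}, the difference $\tilde U-\Gamma(\mu+\nu+1)U_h$ is $O(h^{N-m})$ in $\mathcal H$. Since $m$ does not depend on $N$, the property follows.
\end{proof}

\section{Expression in terms of hypermaps}

It remains to compute $\mathcal T$. We use the Hankel determinants $D_n(\ell)$ of \S\ref{appZ}.

\begin{Property}\label{ratio}
We have $\displaystyle\mathcal T=\frac{Z(\mu+1,-\nu-1)}{Z(\mu,-\nu)}[h]$.
\end{Property}

\begin{proof}
The coefficients of both sides are rational in $\mu$ and $\nu$. So it suffices to treat the case $\nu=n$ and $\mu=-m$, where $n\ge1$ and $\ell=m-n-2\ge0$ are integers.

The coefficients of $w=\rho R$ are now Laurent polynomials in $x$, and the highest term of $w$ is $(-1)^nx^{n-m}$. By Lemma \ref{formal}, the series $\Theta(h\partial)w$ is a combination of $x^{-m},\dots,x^{n-m}$, with the same highest term. Therefore
$$\Theta(h\partial)w=\int_0^\infty e^{-xt}\,t^{\ell+1}P(t)\,dt\ ,$$
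where $P=\sum_{j\le n}P_jt^j$ has coefficients in $\C[[h]]$, and $P_0$ is nonzero and independent of $h$. It follows that
$$w(x)=\int_0^\infty\frac{e^{-xt}\,t^{\ell+1}P(t)}{\Theta(-ht)}\,dt\ .$$

Let $I=\int_1^\infty w$. Since
$$\int_1^\infty x^{-m-j}(x-1)^n\,dx=\frac{n!\,\Gamma(m-n-1+j)}{\Gamma(m+j)}\ ,$$
the definition \eqref{calT} gives $\mathcal T=I/I|_{h=0}$.

Put $M_k=\int_0^\infty t^ke^{-t}\,\Theta(-ht)^{-1}dt$. As $w$ vanishes to the order $n$ at $x=1$, we have
$$\sum_{j=0}^nM_{\ell+i+j}P_j=I\,\delta_{i,0}\qquad(0\le i\le n)\ .$$
Cramer's rule gives $I=P_0\,D_{n+1}(\ell)/D_n(\ell+2)$, where the determinants are formed with $\Theta(-ht)^{-1}$ in place of $\Theta(t)$. This amounts to replacing $p_k$ by $(-1)^{k-1}p_kh^k$. By \eqref{wishart} and \eqref{sign}, we obtain
$$\mathcal T=\frac{Z(-n-1,-m+1)}{Z(-n,-m)}[h]\ .$$
This is the claim, since $Z$ is symmetric in $u$ and $v$.
\end{proof}

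Properties \ref{asym} and \ref{ratio}, together with \eqref{TU} and \eqref{calT}, prove the expansion of Theorem \ref{thmT}. Its last assertion follows from \eqref{scale}, because $(\mu+1)(\nu+1)-\mu\nu=\mu+\nu+1$.

\section{Algebraic properties: the signs}

A quotient of two series does not display its signs. In both applications, the numerator turns out to be obtained from the denominator by a first order differential operator, once common factors are removed.

\subsection{The case $\mu+\nu=0$}

\begin{Lemma}\label{ward}
We have
$$\frac{Z(u+1,u-1)}{Z(u,u)}=1-p_1-\frac1u\sum_{k\ge1}k\,p_{k+1}\frac{\partial\log Z(u,u)}{\partial p_k}\ .$$
\end{Lemma}

\begin{proof}
By polynomiality, we may suppose that $u=n\ge2$ is an integer. Let
$$f=\prod_{i<j}(t_i-t_j)^2\prod_{i=1}^ne^{-t_i}\Theta(t_i)\ .$$
The first product is invariant under translation, so
$$-\sum_i\frac{\partial f}{\partial t_i}=n(1-p_1)f-\sum_{k\ge1}k\,p_{k+1}\frac{\partial f}{\partial p_k}\ .$$

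We integrate over $\R_+^n$. On the left, we get $n$ times the integral of $f|_{t_n=0}$, that is, $n!\,D_{n-1}(2)$. By \eqref{wishart}, the series
$$n(1-p_1)Z(n,n)-\sum_{k\ge1}k\,p_{k+1}\frac{\partial Z(n,n)}{\partial p_k}$$
is a constant multiple of $Z(n-1,n+1)$. Setting all the $p_k$ equal to $0$ shows that the constant is $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We apply Theorem \ref{thmT} to the symbol of Property \ref{propBES}. The constant in front comes from $\Gamma(1+a)\Gamma(1-a)=\pi a/\sin\pi a$.

The operator $\sum kp_{k+1}\partial/\partial p_k$ acts on $p_{\sigma\tau}$ by choosing an element of $\{1,\dots,d\}$ and lengthening its cycle by one. As $\mathcal M_d$ is invariant under conjugation, the $d$ choices contribute equally to the sum \eqref{logZ}. So Lemma \ref{ward} gives \eqref{Cd}.

All the coefficients in \eqref{Cd} are nonnegative. A monomial of weight $d+1$ other than $p_1^{d+1}$ is equal to $p^+_\phi$ for some $\phi\in\mathfrak S_d$. If $\tau$ is a $d$-cycle, then $(\phi\tau^{-1},\tau)$ belongs to $\mathcal M_d$, so this monomial does occur.

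The pure power $p_1^{d+1}$ is absent from $C_{d+1}$ for $d\ge1$, since the lengthened cycle has length at least $2$. The assertion on monomials in Theorem \ref{thmC} is to be read with this one exception, which disappears in the variable $L-p_1$. In particular, $C_d>0$ for $d\ge1$, and $C_d|_{p_1=0}>0$ for $d\ge2$.
\end{proof}

\subsection{The case $\mu=\nu$}

We now use the series $\mathcal G_N$, the polynomials $s_n$ and the operators $\mathcal J_k$ and $\mathcal L_n$ of \S\ref{appBGW}.

\begin{Lemma}\label{factor}
Suppose that $p_k=0$ for even $k$, and put $q_k=2^{k-1}p_k$ for odd $k$. Then $Z(u,-u)=\mathcal G_{u+1/2}\,\mathcal G_{u-1/2}$.
\end{Lemma}

\begin{proof}
We may suppose that $u=n\ge1$ is an integer. By \eqref{wishart}, we have the following identity, whose coefficients are polynomials in $\ell$:
$$Z(n,n+\ell)\,\det\big((\ell+1)_{i+j}\big)_{0\le i,j<n}=\det\Big(\sum_k\Theta_k\,(\ell+1)_{i+j+k}\Big)_{0\le i,j<n}\ .$$
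At $\ell=-2n$, the entries on the right are $-(2n-1)!\,[z^{2n-1-i-j}]\,e^{-z}\Theta(z)$. We can write $e^{-z}\Theta(z)=E(z)/E(-z)$, where
$$E(z)=\exp\Big(\sum_{k\text{ odd}}y_k\frac{z^k}k\Big)\ ,\qquad y_k=\frac{p_k-\delta_{k,1}}2\ .$$

Multiplication by $E(-z)$ modulo $z^{2n}$ has determinant $1$. So our determinant is, up to a nonzero constant, that of the map
$$(P,Q)\longmapsto P(z)E(z)+Q(z)E(-z)\mod z^{2n}\ ,$$
defined on the pairs of polynomials of degree less than $n$.

The pairs with $Q(z)=-P(-z)$ are sent to odd polynomials, and those with $Q(z)=P(-z)$ to even ones. Up to powers of $2$, the determinants of these two blocks are
$$\det\big([z^{2i+1-j}]E\big)=s_n(y)\qquad\text{and}\qquad\det\big([z^{2i-j}]E\big)=s_{n-1}(y)\ .$$
Finally, $2^ky_k=q_k-\delta_{k,1}$ and the $s_n$ are homogeneous. We conclude by \eqref{stair}, after normalizing at $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
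We apply Theorem \ref{thmT} to the symbol of Property \ref{propPCM}, with $L-p_1=2\bar b$. By Lemma \ref{factor}, the quotient of that theorem is $\mathcal G_2\mathcal G_1/(\mathcal G_1\mathcal G_0)$. Hence
$$\mathcal E(b)\sim\frac{\pi^2\bar b^2}4\,\frac{\mathcal G_2}{\mathcal G_0}\ ,$$
at the announced values of the $q_k$.

We have $\mathcal L_n\mathcal G_0=0$ and $[\mathcal L_n,\mathcal L_{-1}]=(n+1)\mathcal L_{n-1}$ for $n\ge0$. So $\mathcal L_{-1}\mathcal G_0$ is fixed by $\mathcal L_0$ and annihilated by the $\mathcal L_n$ with $n\ge1$. Its constant term is $\frac14$. By uniqueness, $\mathcal G_2=4\mathcal L_{-1}\mathcal G_0$. With $\mathcal F=\log\mathcal G_0$, this reads
$$\frac{\mathcal G_2}{\mathcal G_0}=(1-q_1)^2+2\sum_{k\text{ odd}}q_{k+2}\,\mathcal J_k\mathcal F\ ,$$
which is the stated formula.

It remains to show that every nonconstant monomial has a positive coefficient in $\mathcal F$. With $k$ and $l$ odd and positive, the equation $\mathcal L_n\mathcal G_0=0$ is
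$$\mathcal J_{2n+1}\mathcal F=\sum_kq_k\,\mathcal J_{k+2n}\mathcal F+\frac12\sum_{k+l=2n}\big(\mathcal J_k\mathcal J_l\mathcal F+\mathcal J_k\mathcal F\cdot\mathcal J_l\mathcal F\big)+\frac{\delta_{n,0}}8\ .$$
It expresses the coefficient of a monomial $q_{2n+1}\mathfrak m$ by means of coefficients of smaller weight, with no minus sign. By induction on the weight, all the contributions are nonnegative.

One of them is positive. If some $q_k$ divides $\mathfrak m$, it comes from $q_k\mathcal J_{k+2n}\mathcal F$. If $\mathfrak m=1$ and $n\ge1$, it comes from $\mathcal J_1\mathcal J_{2n-1}\mathcal F$. If $\mathfrak m=1$ and $n=0$, it is the constant $\frac18$.
\end{proof}

No independence of the zeta values is needed to identify our polynomials with those of \cite{Sobko}. Sobko's recursion imposes the condition of Lemma \ref{formal} on the series $\Theta(h\partial)^{1/2}(\rho R)$, which is symmetric under $x\mapsto1-x$ and has the same integral as $\rho R$. His overall constant differs from ours, because he normalizes the leading profile to be $\sqrt{b^2-t^2}$.

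The coefficients of $\mathcal F$ are intersection numbers of Norbury's Theta classes on the moduli spaces of stable curves (see \cite{CGG}). So Theorem \ref{thmP} also gives a geometric interpretation of the kind asked for in \cite{Sobko}.

\section{Analytic properties: the large orders}

In this section, the $p_k$ are those of \eqref{pk}. We put $\xi=\frac12-a$ and
$$Y_d=\Gamma(d+2a-1)\,\xi^{-d}\qquad(d\ge1)\ .$$

\subsection{An upper bound for hook Schur functions}

By Property \ref{propBES}, we have
$$\Theta(z)=\frac{\Gamma(1+z)\,\Gamma(\xi-z)\,\Gamma(1-\xi)}{\Gamma(1-z)\,\Gamma(1-\xi+z)\,\Gamma(\xi)}\ .$$
On the disc $|z|\le\frac12$, this function has no zero. Its only pole there is $\xi$, with polar part $(1-z/\xi)^{-1}$. So the product of the right-hand side of \eqref{hooks} by $1-x/\xi$ is holomorphic for $|x|,|y|\le\frac12$. Cauchy's inequalities give
\begin{equation}\label{cauchy}
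\Theta_d=\xi^{-d}+O(2^d)\ ,\qquad|s_{(m|n)}|\le C\,\xi^{-m}2^n\ .
\end{equation}

\subsection{The dominant partition}

\begin{Lemma}\label{large}
Let $u$ and $v$ be real, with $u+v=2a$. The part of weight $d$ of $Z(u,v)$ satisfies
$$Z_d(u,v)=\frac{Y_d}{\Gamma(u)\Gamma(v)}+O(Y_d/d)\ .$$
\end{Lemma}

\begin{proof}
Let $z_\lambda$ be the term of index $\lambda$ in \eqref{schur}. The partition with one row gives $(u)_d(v)_d\,\Theta_d/d!$. By \eqref{cauchy}, this is the announced main term, up to $O(Y_d/d)$.

For a hook $(m|n)$ of size $d=m+n+1$, we have $H_{(m|n)}=m!\,n!\,d$ and
$$|(u)_{(m|n)}|\le C\,m!\,n!\,(m+1)^u(n+1)^{-u}\ .$$
We define
$$\omega(m,n)=C'\,Y_d\,(2\xi)^n\binom{d-1}n^{-1}\ .$$
For $C'$ large, $\omega(m,n)$ is at least the product of $|(u)_{(m|n)}(v)_{(m|n)}|/H_{(m|n)}$ by the bound $C\xi^{-m}2^n$ of \eqref{cauchy}.

Now let $\lambda=(m_1,\dots,m_r|n_1,\dots,n_r)$. We expand the first determinant of \eqref{giambelli}. The bound \eqref{cauchy} is the same for its $r!$ terms, so
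$$|z_\lambda|\le r!\,\prod_{i=1}^r\omega(m_i,n_i)\ .$$

Since $2\xi<1$, the sum of the $\omega(m,n)$ with $m+n+1=d$ and $n\ge1$ is $O(Y_d/d)$. This bounds the contribution of the other hooks. It also shows that the series $\Omega=\sum\omega(m,n)h^{m+n+1}$ has coefficients $O(Y_d)$.

The $r$ pairs $(m_i,n_i)$ are distinct, so they can be ordered in $r!$ ways. Hence the partitions with $r\ge2$ contribute at most $[h^d]\sum_{r\ge2}\Omega^r$. By \S\ref{appBender}, this is $O(Y_d/d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmG}]
Write $Z(a+1,a-1)[h]=1+X$ and $Z(a,a)[h]=1+X'$. Their quotient differs from $1+X-X'$ by a series which is majorized by $\sum_{r\ge2}(|X|+|X'|)^r$, the absolute values being taken coefficientwise. By Lemma \ref{large} and \S\ref{appBender}, we get
$$-C_d=Y_d\Big(\frac1{\Gamma(a+1)\Gamma(a-1)}-\frac1{\Gamma(a)^2}\Big)+O(Y_d/d)\ .$$
The bracket is equal to $-1/\big(\Gamma(a)\Gamma(1+a)\big)$.
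\end{proof}

Consequently, the Borel transform $\sum C_dt^d/d!$ has positive coefficients and radius of convergence $\xi$. By Pringsheim's theorem, it is singular at $t=\xi$. So the series is not Borel summable along the positive axis. For $a=\frac14$, the corresponding exponential $e^{-\xi L}$ is $e^{-2\pi g}$, as predicted in \cite{BKK} and \cite{BK}.

\section{Some explicit computations}

Table \ref{table} gives the first coefficients \eqref{Cd} at $p_1=0$. They are the coefficients of the expansion in $L-p_1$.

\begin{table}[h]
$$\begin{array}{|c|l|l|}
\hline
d&C_d|_{p_1=0}&\text{value for }a=\frac14\\
\hline
2&a\,p_2&4\beta(2)\\
3&2a^2p_3&\frac{27}4\zeta(3)\\
4&(5a^3+a)\,p_4+2a^2p_2^2&84\beta(4)+32\beta(2)^2\\
5&(14a^4+10a^2)\,p_5+(14a^3+2a)\,p_2p_3&\frac{43065}{64}\zeta(5)+621\beta(2)\zeta(3)\\
\hline
\end{array}$$
\caption{The first coefficients of the strong coupling series.}\label{table}
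\end{table}

The last column agrees with \cite{BKK}. Together with $p_1=6\log2$, its first line proves that the solution of \eqref{BES} has the three terms predicted by string theory.

For the principal chiral model, the recursion for $\mathcal F$ gives $\mathcal J_1\mathcal F(0)=\frac18$, $\mathcal J_3\mathcal F(0)=\frac9{128}$ and $\mathcal J_5\mathcal F(0)=\frac{225}{1024}$. Theorem \ref{thmP} then yields
$$e_3=\tfrac3{16}\zeta(3)\ ,\quad e_5=\tfrac{135}{1024}\zeta(5)\ ,\quad e_6=\tfrac{81}{1024}\zeta(3)^2\ ,\quad e_7=\tfrac{14175}{32768}\zeta(7)\ ,$$
in agreement with \cite{Sobko}.

\section{Conclusion}

For every admissible symbol, we have shown that the expansion of $T$ is a quotient of two generating series of hypermaps. For the cusp anomalous dimension, this leads to the formula
$$\Gamma_{\rm cusp}(g)\sim2g-\frac{3\log2}{2\pi}-\frac1\pi\sum_{d\ge1}\frac{(8\pi g)^{-d}}{(d-1)!}\sum_{(\sigma,\tau)\in\mathcal M_d}\frac{p^+_{\sigma\tau}}{4^{\,c(\sigma)+c(\tau)}}\ .$$
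It makes the signs visible. With the estimate of the large orders and the formula for $\mathcal E$, it settles Conjectures \ref{conj1} and \ref{conj2}.

Our results concern equations \eqref{BES} and \eqref{PCM} themselves, not their derivation from field theory. We have also left aside the exponentially small corrections. It remains to prove that $\mathcal C_a$ is the sum of the transseries described in \cite{Boldis} and \cite{BBP}.

\appendix
\renewcommand*{\thesection}{\Alph{section}}
\section{Notations and classical results}\label{app}

\subsection{The series $Z$}\label{appZ}

Splitting a pair of permutations along its orbits gives
\begin{equation}\label{logZ}
\log Z(u,v)=\sum_{d\ge1}\frac1{d!}\sum_{(\sigma,\tau)\in\mathcal M_d}u^{c(\sigma)}v^{c(\tau)}p_{\sigma\tau}\ .
\end{equation}
The series $Z$ is symmetric in $u$ and $v$. Since the signature of $\sigma\tau$ is $(-1)^{c(\sigma)+c(\tau)}$, we also have
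\begin{equation}\label{sign}
Z(u,v)\big|_{p_k\mapsto(-1)^{k-1}p_k}=Z(-u,-v)\ .
\end{equation}

For integers $n\ge1$ and $\ell\ge0$, we define a formal series in the $p_k$ by
\begin{align*}
D_n(\ell)&=\det\Big(\int_0^\infty t^{\ell+i+j}e^{-t}\Theta(t)\,dt\Big)_{0\le i,j<n}\\
&=\frac1{n!}\int_{\R_+^n}\prod_{i<j}(t_i-t_j)^2\prod_it_i^\ell e^{-t_i}\Theta(t_i)\,dt_i\ .
\end{align*}
Let $X$ be a standard complex Gaussian matrix of size $n\times(n+\ell)$. After normalization, $D_n(\ell)$ is the expectation of $\exp\sum p_k\operatorname{tr}(XX^*)^k/k$. The formula for the moments of Wishart matrices (see \cite{HSS}) states that
\begin{equation}\label{wishart}
\frac{D_n(\ell)}{D_n(\ell)|_{p=0}}=Z(n,n+\ell)\ .
\end{equation}
The change of variables $t\mapsto t/(1-p_1)$ and polynomiality in $u$ and $v$ then give
\begin{equation}\label{scale}
Z(u,v)=(1-p_1)^{-uv}\,\big(Z(u,v)|_{p_1=0}\big)\Big[\frac1{1-p_1}\Big]\ .
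\end{equation}

\subsection{Schur functions}

We refer to Chapter I of \cite{Macdonald}. Let $s_\lambda$ be the Schur function with power sums $p_k$, and let $H_\lambda$ be the product of the hook lengths of $\lambda$. Put $(u)_\lambda=\prod_{(i,j)\in\lambda}(u+j-i)$. The element $\sum u^{c(\sigma)}\sigma$ acts by the scalar $(u)_\lambda$ on the representation of index $\lambda$. So Frobenius' formula gives
\begin{equation}\label{schur}
Z(u,v)=\sum_\lambda\frac{(u)_\lambda(v)_\lambda}{H_\lambda}\,s_\lambda\ .
\end{equation}

In Frobenius' notation, the hooks satisfy
\begin{equation}\label{hooks}
\sum_{m,n\ge0}s_{(m|n)}x^my^n=\frac{\Theta(x)/\Theta(-y)-1}{x+y}\ .
\end{equation}
For $\lambda=(m_1,\dots,m_r|n_1,\dots,n_r)$, we have $(u)_\lambda=\prod_i(u)_{(m_i|n_i)}$. Giambelli's formula and Cauchy's determinant give
\begin{equation}\label{giambelli}
s_\lambda=\det\big(s_{(m_i|n_j)}\big)\ ,\qquad\frac1{H_\lambda}=\det\Big(\frac1{H_{(m_i|n_j)}}\Big)\le\prod_{i=1}^r\frac1{H_{(m_i|n_i)}}\ .
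\end{equation}

\subsection{The Br\'ezin--Gross--Witten series}\label{appBGW}

For odd $k\ge1$, let $\mathcal J_k=k\,\partial/\partial q_k$ and $\mathcal J_{-k}=q_k-\delta_{k,1}$. We set
$$\mathcal L_n=\frac14\sum_{k+l=2n}:\!\mathcal J_k\mathcal J_l\!:+\,\frac{\delta_{n,0}}{16}\ .$$
Here $k$ and $l$ run over the odd integers, and the colons put the derivations on the right. These operators satisfy the Virasoro relations with central charge $1$.

We use two results of Alexandrov \cite{Alexandrov}, after rescaling his variables. First, there is a unique series $\mathcal G_N(q_1,q_3,\dots)$ with constant term $1$ such that
$$\mathcal L_n\mathcal G_N=\delta_{n,0}\,\frac{N^2}4\,\mathcal G_N\qquad(n\ge0)\ .$$
Its coefficients are polynomials in $N$.

Second, let $s_n(y_1,y_3,\dots)$ be the Schur function of the partition $(n,n-1,\dots,1)$, written in the power sums $y_k$, with $s_0=1$. Then
\begin{equation}\label{stair}
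\mathcal G_{n+1/2}=\frac{s_n(q_1-1,q_3,q_5,\dots)}{s_n(-1,0,0,\dots)}\qquad(n\ge0)\ .
\end{equation}

\subsection{Factorially divergent series}\label{appBender}

Let $Y_d=\Gamma(d+c)\,\xi^{-d}$, with $c>-1$ and $\xi>0$. We have $Y_{d-1}=O(Y_d/d)$. The convexity of $\log\Gamma$ gives $\sum_{0<k<d}Y_kY_{d-k}=O(Y_{d-1})$.

Let $\Omega$ be a series without constant term, with coefficients $O(Y_d)$. Under the two conditions above, Bender's theorem \cite{Bender}, applied to a majorant of $\Omega$, gives
$$[h^d]\sum_{r\ge2}\Omega^r=O(Y_{d-1})\ .$$

\begin{thebibliography}{99}

\bibitem{Alexandrov} A. Alexandrov, Cut-and-join description of generalized Brezin--Gross--Witten model, Adv. Theor. Math. Phys. 22 (2018), 1347--1399.

\bibitem{Aniceto} I. Aniceto, The resurgence of the cusp anomalous dimension, J. Phys. A 49 (2016), 065403.

\bibitem{BBK} Z. Bajnok, B. Boldis, G. P. Korchemsky, Exploring superconformal Yang--Mills theories through matrix Bessel kernels, arXiv:2412.08732.

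\bibitem{BBP} Z. Bajnok, B. Boldis, D. le Plat, The full strong coupling expansion of the cusp anomalous dimension and the $O(6)$ mass gap, arXiv:2603.17943.

\bibitem{BDP} B. Basso, L. J. Dixon, G. Papathanasiou, Origin of the six-gluon amplitude in planar $\mathcal N=4$ supersymmetric Yang--Mills theory, Phys. Rev. Lett. 124 (2020), 161603.

\bibitem{BK} B. Basso, G. P. Korchemsky, Nonperturbative scales in AdS/CFT, J. Phys. A 42 (2009), 254005.

\bibitem{BKK} B. Basso, G. P. Korchemsky, J. Kota\'nski, Cusp anomalous dimension in maximally supersymmetric Yang--Mills theory at strong coupling, Phys. Rev. Lett. 100 (2008), 091601.

\bibitem{BES} N. Beisert, B. Eden, M. Staudacher, Transcendentality and crossing, J. Stat. Mech. (2007), P01021.

\bibitem{Bender} E. A. Bender, An asymptotic expansion for the coefficients of some formal power series, J. London Math. Soc. (2) 9 (1975), 451--458.

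\bibitem{BBKS} M. K. Benna, S. Benvenuti, I. R. Klebanov, A. Scardicchio, A test of the AdS/CFT correspondence using high-spin operators, Phys. Rev. Lett. 98 (2007), 131603.

\bibitem{Boldis} B. Boldis, Strong coupling structure of $\mathcal N=4$ SYM observables with matrix Bessel kernel, arXiv:2602.18557.

\bibitem{CGG} N. K. Chidambaram, E. Garcia-Failde, A. Giacchetto, Relations on $\overline{\mathcal M}_{g,n}$ and the negative $r$-spin Witten class, arXiv:2205.15621.

\bibitem{DH} D. Dorigoni, Y. Hatsuda, Resurgence of the cusp anomalous dimension, JHEP 09 (2015), 138.

\bibitem{HSS} P. J. Hanlon, R. P. Stanley, J. R. Stembridge, Some combinatorial aspects of the spectra of normally distributed random matrices, Contemp. Math. 138 (1992), 151--174.

\bibitem{KSZ} V. Kazakov, E. Sobko, K. Zarembo, Double-scaling limit in the principal chiral model: a new noncritical string?, Phys. Rev. Lett. 124 (2020), 191602.

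\bibitem{KSV} I. Kostov, D. Serban, D. Volin, Functional BES equation, JHEP 08 (2008), 101.

\bibitem{Macdonald} I. G. Macdonald, Symmetric Functions and Hall Polynomials, second edition, Oxford University Press, 1995.

\bibitem{RT} R. Roiban, A. A. Tseytlin, Strong-coupling expansion of cusp anomaly from quantum superstring, JHEP 11 (2007), 016.

\bibitem{Sobko} E. Sobko, Maximal transcendentality of the double-scaled PCM, arXiv:2606.09972.

\bibitem{Volin} D. Volin, From the mass gap in $O(N)$ to the non-Borel-summability in $O(3)$ and $O(4)$ sigma-models, Phys. Rev. D 81 (2010), 105008.

\end{thebibliography}

\end{document}
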